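\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\langle t\rangle}

\title{Counting Bubbles of the Brownian Sheet in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of L\'evy's downcrossing theorem for the Brownian sheet with any number $N\ge2$ of parameters. The number of bubbles of height greater than $h$ above a given level is asymptotic to $h^{1-2N}/(2^N(2N-1))$ times a weighted local time. This holds almost surely and in every $L^p$, uniformly in the level, with error $O(h^{2-2N-\epsilon})$. We also show that the exponent $2-2N$ cannot be improved in $L^2$. Earlier work, by Khoshnevisan and by Mountford, gave the order of growth and a law of large numbers for two parameters. As applications we obtain convergence of moments, the joint distribution of the positions and heights of small bubbles, and a limit law for the number of bubbles in a large cube.
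\end{abstract}

\maketitle

\section{Introduction}

The Brownian sheet is a basic example of a random field with several time parameters, and the geometry of its level sets has been studied since the 1970s. A level set is a fractal of codimension $1/2$ \cite{Adler,Ehm}. Its complement has infinitely many components. These are called \emph{bubbles}, and they take the place of the excursion intervals of Brownian motion. Their structure has been investigated by Kendall \cite{Kendall} and by Dalang and Walsh \cite{DW1,DW2}, and Dalang and Mountford \cite{DM} found the dimension of their boundaries in the plane.

For Brownian motion, L\'evy's downcrossing theorem says that the number of excursions above $x$ of height greater than $h$ is asymptotic to the local time at $x$ divided by $2h$. It is natural to ask for the corresponding formula for the sheet. Excursion theory is not available here, since bubbles are neither ordered in time nor independent.

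Our results hold for any number $N\ge2$ of parameters. In this introduction we take $N=2$. Let $W$ be the continuous centered Gaussian field with covariance $\min(s_1,t_1)\min(s_2,t_2)$, and let $\ell(x,dt)$ be its local time at level $x$. Let $\cN(x,h)$ be the number of components of $\{t\in[0,1]^2:W(t)>x\}$ on which the maximum of $W$ exceeds $x+h$.

\begin{theorem}\label{thm:intro}
Almost surely, for every $\epsilon>0$,
\[
\cN(x,h)=\frac{1}{12h^3}\int_{[0,1]^2}t_1t_2\,\ell(x,dt)+O(h^{-2-\epsilon})
\]
as $h\to0$, uniformly in $x\in\R$. The supremum over $x$ of the error obeys the same bound in $L^p$ for every $p<\infty$, and it is not $o(h^{-2})$ in $L^2$.
\end{theorem}

\begin{remark}
This is a special case of Theorem \ref{thm:main}. By symmetry, counting the bubbles below $x$ as well replaces $1/12$ by $1/6$.
\end{remark}

For one parameter, Chacon, Le Jan, Perkins and Taylor \cite{CLPT} showed that L\'evy's theorem holds at all levels simultaneously, and Kasahara \cite{Kasahara} showed that the relative error is of order $h^{1/2}$. For two parameters, Khoshnevisan \cite{Kh} proved that the number of bubbles grows roughly like $h^{-3}$. The closest result to ours is due to Mountford \cite{Mountford}, who proved a law of large numbers relating the number of bubbles of the two-parameter sheet to its local time. The existence of a limit in that case, at a fixed level, should therefore be credited to him. As far as we know, the value of the constant, the uniformity in the level and the error term are new for $N=2$, and no asymptotic formula was known for $N\ge3$. Our proof does not use \cite{Kh} or \cite{Mountford}.

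The strategy is to view the sheet from a Lebesgue random point, through a window of side slightly larger than $h^2$. We bound the number of bubbles above and below by averages over such windows, as in the integral-geometric sandwich of Nazarov and Sodin \cite{NS}. We then show that the rescaled view equidistributes with respect to an infinite measure, weighted by the local time. Reductions of this kind are familiar for orbits of discrete groups, where the weight is a Patterson--Sullivan measure \cite{OS,Lutsko}. Our equidistribution theorem combines Berman's Fourier approach to local times \cite{Berman} with Burkholder's inequality applied in one coordinate at a time. Bechtold, Harang and Kern \cite{BHK}, extending a method of L\^e \cite{Le}, used this combination to study the regularity of local times of sheets.

It remains to find the mean number of bubbles in a window. Locally the sheet is close to a sum of independent Brownian motions \cite{DW1}, and a bubble of such a sum lies in the rectangle spanned by the cross through its highest point \cite{DW2}. As a result the mean factorizes, and each factor is given by a theorem of Neveu and Pitman \cite{NP}.

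\textbf{Plan of the paper}: Section 2 fixes notation and states the main theorem. Section 3 contains the equidistribution theorem and Section 4 the mean value formula. We count bubbles away from the axes in Section 5, and in the whole cube in Section 6. Section 7 shows that the error exponent is optimal. Section 8 gives applications.

\section{Statement of Main Result}

\subsection{The Brownian Sheet and Its Local Time}

Fix $N\ge2$. For $t\in[0,\infty)^N$ put $[0,t]=\prod_i[0,t_i]$ and $\vt=t_1\cdots t_N$, and let $\one=(1,\dots,1)$. The \emph{Brownian sheet} $W(t)$ is the continuous version of the mass that a white noise gives to $[0,t]$. We write $\cF(E)$ for the $\sigma$-algebra generated by the noise in $E$. Disjoint sets give independent $\sigma$-algebras. A \emph{box} is a product of bounded intervals, not necessarily closed.

For a bounded weight $g$, the weighted local time $\Lambda_g(x)=\int g(t)\,\ell(x,dt)$ is the continuous function of $x$ such that
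\[
\int\varphi(x)\Lambda_g(x)\,dx=\int\varphi(W(t))g(t)\,dt
\]
for all continuous $\varphi$. Its existence, for the weights we use, is part of what is proved below (see also \cite{Ehm}). For a box $A$ put
\[
\Lambda(x;A)=\int_A\vt^{N-1}\,\ell(x,dt).
\]

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, where $2\le p<\infty$. Constants implied by $\ll$ and $O$ depend only on $N$, $p$ and $\epsilon$, except in almost sure statements. An event depending on $h$ holds \emph{with overwhelming probability} if its complement has probability $O_k(h^k)$ for every $k$, uniformly in all other parameters. By Cauchy--Schwarz, such a complement may be ignored when we estimate a variable whose moments grow at most polynomially in $1/h$.

Let $[f]_E$ be the H\"older seminorm of exponent $1/4$ of $f$ on $E$. If $Z$ is a continuous centered Gaussian field on a unit cube $E$, then Kolmogorov's criterion gives
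\begin{equation}\label{eq:kolm}
\E(Z(s)-Z(s'))^2\le a^2|s-s'|\ \text{ for all }s,s'
\quad\Longrightarrow\quad \|[Z]_E\|_p\ll a.
\end{equation}

\subsection{Bubbles and Peaks}

Let $f$ be continuous on a compact box $U$. A \emph{bubble at level $x$} is a component of $\{t\in U:f(t)>x\}$. Its \emph{top} is the lexicographically first of the points at which $f$ attains its maximum over the bubble. Its \emph{height} is this maximum minus $x$.

For $s\in U$ and $m>0$ let $C(s,m)$ be the bubble at level $f(s)-m$ that contains $s$. We call $s$ an \emph{$m$-peak} if it is the top of $C(s,m)$. An $m$-peak is also an $m'$-peak for $0<m'<m$.

\begin{lemma}\label{lem:disjoint}
The sets $C(s,m)$ of distinct $m$-peaks are disjoint. In particular, a connected subset of $U$ on which $f$ oscillates by less than $m$ contains at most one $m$-peak.
\end{lemma}

\begin{proof}
Suppose that $C(s,m)$ meets $C(s',m)$ and that $f(s)\le f(s')$. Then $C(s',m)\subset C(s,m)$, so $f(s')\le f(s)$. The two bubbles therefore have the same level and coincide, and $s=s'$. A set as in the second statement lies in $C(s,m)$ for each of its points $s$.
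\end{proof}

Subdividing a cube $E\subset U$ of side at most $1$, we obtain
\begin{equation}\label{eq:crude}
\#\{m\text{-peaks in }E\}\ll 1+([f]_E/m)^{4N}.
\end{equation}
Together with \eqref{eq:kolm}, this gives polynomial moment bounds for the bubble counts below.

\subsection{Main Theorem}

Take $f=W$ and, unless stated otherwise, $U=[0,1]^N$. For $A\subset U$ let $\cN(x,h;A)$ be the number of bubbles at level $x$ with height greater than $h$ and top in $A$. For a box $A$ define
\[
c_N=\frac1{2^N(2N-1)},\qquad
\cE(h;A)=\sup_{x\in\R}\big|\cN(x,h;A)-c_Nh^{1-2N}\Lambda(x;A)\big|.
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$, let $A\subset[0,1]^N$ be a box, and let $\epsilon>0$.
\begin{enumerate}
\item For every $p<\infty$ and $0<h\le1$ we have $\|\cE(h;A)\|_p\ll h^{2-2N-\epsilon}$.
\item Almost surely $\cE(h;A)=O(h^{2-2N-\epsilon})$ as $h\to0$.
\item If $A$ has positive volume, then $\limsup_{h\to0}h^{2N-2}\|\cE(h;A)\|_2>0$.
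\end{enumerate}
\end{theorem}

\begin{remark}
Our lower bound for $\cN$ counts only bubbles that avoid $\partial U$. So (1) and (2) also hold if we count only those components of $\{W>x\}$ in the whole orthant that lie in $(0,1)^N$.
\end{remark}

\begin{remark}
For $N=1$ the main term is L\'evy's. The relative error $h^{1-\epsilon}$ requires $N\ge2$, as Kasahara's theorem shows.
\end{remark}

\section{An Equidistribution Theorem}

Let $V=[1,2]^N$. We call a jointly measurable family $(Y_t)_{t\in V}$ \emph{$\rho$-local} if each $Y_t$ is measurable with respect to $\cF([0,t+\rho\one]\setminus[0,t])$. In that case $Y_t$ is independent of $\cF([0,t])$. Deterministic families are $0$-local.

\begin{lemma}\label{lem:osc}
Let $0\le\rho\le1/4$, and let $(Y_t)$ be a complex-valued $\rho$-local family with $\|Y_t\|_p\le1$. For $u\in\R$ put
\[
r=\max\Big\{\rho,\ \frac{\log^2(e+|u|)}{4(1+|u|)^2}\Big\}\le\frac14 .
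\]
Then
\begin{equation}\label{eq:osc1}
\Big\|\int_Ve^{iuW(t)}Y_t\,dt\Big\|_p\ll r^{N/2}.
\end{equation}
If moreover $\E Y_t=0$ for all $t$, then
\begin{equation}\label{eq:osc2}
\Big\|\int_Ve^{iuW(t)}Y_t\,dt\Big\|_p\ll r^{(N-1)/2}\rho^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the following consequence of the inequalities of Burkholder and Minkowski: martingale differences satisfy $\|\sum d_j\|_p\ll(\sum\|d_j\|_p^2)^{1/2}$.

Set $Y_t=0$ outside $V$. For $a\in V\cap(\one+r\Z^N)$ let $Z_a$ be the integral of $e^{iuW(t)}Y_t$ over $a+[0,r)^N$. Then $Z_a=e^{iuW(a)}Z_a'$, where $Z_a'$ is measurable with respect to $\cF([0,a+2r\one]\setminus[0,a])$.

Fix a direction $j$ and put $\mathcal G_b=\cF(\{s:s_j\le b\})$. The increment $W(a)-W(a-re_j)$ is Gaussian with variance at least $r$, and it is independent of the $\sigma$-algebra generated by $\mathcal G_{a_j-r}$ and $Z'_a$. Hence
\[
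\|\E(Z_a\mid\mathcal G_{a_j-r})\|_p\le e^{-u^2r/2}\|Z_a\|_p\ll r^N\|Z_a\|_p ,
\]
where the last step uses the choice of $r$. Also $Z_a$ is $\mathcal G_{a_j+2r}$-measurable.

Restrict $a$ to one of the $3^N$ classes modulo $3r\Z^N$. Let $T_j$ be the largest $L^p$ norm of a sum of $Z_a$ over $a_1,\dots,a_j$, with the other coordinates fixed. Group such a sum according to $a_j$, and subtract from each of the $O(1/r)$ groups its conditional mean given $\mathcal G_{a_j-r}$. What remains are martingale differences. Therefore
\[
T_j\ll r^{-1/2}T_{j-1}+r^{N-j}T_0 ,
\]
and so $T_N\ll r^{-N/2}T_0$. The trivial bound $T_0\le r^N$ gives \eqref{eq:osc1}.

Now suppose that $\E Y_t=0$. We may assume that $\rho>0$. Foliate the cube $a+[0,r)^N$ by segments $\tau\mapsto t_0+\tau\one$, with $t_0$ on its lower faces. The integral of $e^{iuW(t)}Y_t$ over the part of a segment where $k\rho\le\tau<(k+1)\rho$ is $\cF([0,t_0+(k+2)\rho\one])$-measurable. It has mean zero given $\cF([0,t_0+k\rho\one])$, and norm at most $\rho$. Treating even and odd $k$ separately, we see that the integral over the segment has norm $O((r\rho)^{1/2})$. Integrating over $t_0$ gives $T_0\ll r^{N-1}(r\rho)^{1/2}$, and \eqref{eq:osc2} follows.
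\end{proof}

Write $\widehat\Phi(v)=\int e^{ivy}\Phi(y)\,dy$. For a deterministic $g$ on $V$ with $|g|\le1$, the lemma gives
\begin{equation}\label{eq:ghat}
\Big\|\int_Ve^{iuW(t)}g(t)\,dt\Big\|_p\ll\Big(\frac{\log(e+|u|)}{1+|u|}\Big)^N .
\end{equation}
This is integrable in $u$. By Fourier inversion $\Lambda_g$ exists, is continuous, and satisfies
\begin{equation}\label{eq:supL}
\big\|\sup_x|\Lambda_g(x)|\big\|_p\ll1 .
\end{equation}

From now on we fix $0<\epsilon<1/(32N)$ and put
\[
L=h^{-\epsilon},\qquad \rho=Lh^2,\qquad \eta=L^2h .
\]
Whenever these parameters appear we assume that $h\le h_0$, where $h_0=h_0(\epsilon)$ is so small that $L\ge10$ and $\rho,\eta\le1/4$.

\begin{theorem}\label{thm:equi}
Let $(\Phi_t)_{t\in V}$ be a $\rho$-local family of continuous integrable functions on $\R$, and let $g$ be a deterministic weight on $V$ with $|g|\le K$. Suppose that
\begin{enumerate}
\item[(a)] $\|\widehat\Phi_t(v)\|_p\le K\min(1,|v|^{-1},h^{-1}v^{-2})$ for all $t$ and $v$;
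\item[(b)] $\|\widehat\Phi_t(v)-\widehat\Phi_t(0)\|_p\le K|v|$ for all $t$ and $v$;
\item[(c)] $|\E\widehat\Phi_t(0)-g(t)|\le Kh$ for all $t$ outside a set of measure at most $N\rho$.
\end{enumerate}
Then
\[
\Big\|\sup_{x\in\R}\Big|\frac1h\int_V\Phi_t\Big(\frac{x-W(t)}h\Big)dt-\Lambda_g(x)\Big|\Big\|_p\ll KL^Nh .
\]
\end{theorem}

\begin{proof}
By Fourier inversion and Fubini's theorem, which are justified by (a) and \eqref{eq:ghat}, the left side is at most $\int_\R\|\Delta(u)\|_p\,du$, where
\[
\Delta(u)=\int_Ve^{iuW(t)}\big(\widehat\Phi_t(hu)-g(t)\big)\,dt .
\]

For $|u|\le1/h$ we have $r\ll L(1+|u|)^{-2}$ in Lemma \ref{lem:osc}. Split $\widehat\Phi_t(hu)-g(t)$ as
\[
\big(\widehat\Phi_t(hu)-\widehat\Phi_t(0)\big)+\big(\widehat\Phi_t(0)-\E\widehat\Phi_t(0)\big)+\big(\E\widehat\Phi_t(0)-g(t)\big).
\]
For the first term use (b) and \eqref{eq:osc1}. For the second use (a) and \eqref{eq:osc2}. For the third use (c) and \eqref{eq:osc1}, and estimate trivially on the exceptional set. We get
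\[
\|\Delta(u)\|_p\ll KL^{N/2}h(1+|u|)^{1-N}+K\rho .
\]
As $N\ge2$, the integral of this over $|u|\le1/h$ is $O(KL^{N/2}h\log(1/h))$.

For $|u|>1/h$ we have $r\ll\rho$. We treat $\widehat\Phi_t(hu)$ by (a) and \eqref{eq:osc1}, and $g$ by \eqref{eq:ghat}. This range contributes
\[
\ll K\rho^{N/2}h^{-1}\log(1/h)+Kh^{N-1}\log^N(1/h).
\]
Both contributions are $O(KL^Nh)$.
\end{proof}

\section{The Mean Number of Peaks in a Window}

Put $z=L/2$, $I=[z,z+1]$ and $Q=I^N$.

\subsection{Peaks of Brownian Motion}

Let $B$ be a two-sided Brownian motion with $B(0)=0$ and variance $\sigma^2\in[1,2^N]$ per unit time. Almost surely its bubbles in $\R$ are bounded intervals and its local maxima have distinct values. The definition of peaks and Lemma \ref{lem:disjoint} apply to it.

Neveu and Pitman \cite{NP} proved that, for $\sigma=1$, the $m$-peaks of $B$ and of $-B$ alternate, and together form a stationary renewal process with mean spacing $m^2$. So the set $\cA(m)$ of $m$-peaks of $B$ in $I$ satisfies
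\begin{equation}\label{eq:NP}
\E\#\cA(m)=\frac{\sigma^2}{2m^2}.
\end{equation}

A small perturbation can move a peak to another point of nearly the same value. The next definition accounts for this. Let $1/2\le m\le3$. The \emph{crown} of an $m$-peak $\xi$ is the set of points $q$ with $B(q)\ge B(\xi)-2\eta$ for which there is a compact interval $J$, containing $\xi$ and $q$, such that
\[
B(\xi)-4\le B\le B(\xi)\ \text{ on }J,\qquad B\le B(\xi)-m\ \text{ on }\partial J .
\]
The crown contains $\xi$ and every other $q\in C(\xi,m)$ with $B(q)\ge B(\xi)-2\eta$.

Let $\cA^+(m)$ be the set of $m$-peaks whose crown meets $I$. Let $\cA^-(m)$ be the set of $m$-peaks $\xi$ whose crown lies in $I$ and for which $\overline{C(\xi,m)}\subset(0,L)$. Then $\cA^-(m)\subset\cA(m)\subset\cA^+(m)$.

\begin{lemma}\label{lem:crown}
For $1/2\le m\le3$ we have $\E\#\cA^\pm(m)=\sigma^2/(2m^2)+O(\eta)$.
\end{lemma}

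\begin{proof}
Suppose that the crown of $\xi$ meets both $I$ and its complement. Then an endpoint $c$ of $I$ lies between $\xi$ and some point $q$ of the crown. By symmetry it is enough to treat the case $q\le c\le\xi$.

The number $b=B(\xi)-B(c)$ lies in $[0,4]$ and determines $\xi$. It is a value of the running maximum of $B(c+\cdot)-B(c)$ at which an excursion of depth at least $m$ below the maximum begins. By It\^o's excursion theory such values form a Poisson process of intensity $1/m$.

The independent path $B(c-\cdot)-B(c)$, after its first visit to $[b-2\eta,b]$, must reach $b-m$ before it exceeds $b$. For a given $b$ this has probability at most $2\eta/m$, by gambler's ruin. So the expected number of such $\xi$ is $O(\eta)$.

At most two peaks in $\cA(m)$ fail the condition $\overline{C(\xi,m)}\subset(0,L)$. If one does, then $B$ oscillates by at most $3$ on $[0,z]$ or on $[z+1,L]$. The probability of this is exponentially small in $L$. The lemma now follows from \eqref{eq:NP}.
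\end{proof}

\subsection{Peaks of the Rescaled Sheet}

For $t\in V$ define the view from $t$ by
\[
f_t(s)=h^{-1}\big(W(t+h^2s)-W(t)\big),\qquad s\in[0,L]^N .
\]
This is a $\rho$-local family. Let $\cP^+_t(m)$ be the set of $m$-peaks of $f_t$, as a function on $[0,L]^N$, that lie in $Q$. Let $\cP_t^-(m)$ be the subset of those $s$ for which $C(s,m)\subset(0,L)^N$. Both sets decrease as $m$ increases. Put $n_t=\#\cP^+_t(1)$. By \eqref{eq:kolm} and \eqref{eq:crude},
\begin{equation}\label{eq:nt}
\|n_t\|_p\ll1,\qquad \big\|\sup|f_t|\big\|_p\ll L^{1/2}.
\end{equation}

The processes $B_i(\tau)=f_t(\tau e_i)$ depend on the noise in disjoint sets. They are therefore independent Brownian motions, with variances $\sigma_i^2=\vt/t_i$. Note that $\prod_i\sigma_i^2=\vt^{N-1}$. We extend them independently to $\R$, and write $\cA_i$, $\cA_i^\pm$ for the corresponding sets of peaks. Decompose
\[
f_t=X+R,\qquad X(s)=\sum_iB_i(s_i).
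\]
Then $hR(s)$ is the noise in the set of points of $[0,t+h^2s]$ that exceed $t$ in at least two coordinates. Thus $R(0)=0$ and $\E(R(s)-R(s'))^2\ll\rho|s-s'|$. Applying \eqref{eq:kolm} to $R(L\,\cdot)$, we find that $\sup|R|$ and $[R]_{[0,L]^N}$ have $L^p$ norm $O(Lh)$ for every $p$. Hence the following event $\Omega_t$ holds with overwhelming probability:
\begin{quote}
$\sup|R|\le\eta$, $\ [R]_{[0,L]^N}\le\eta$, and each $B_i$ oscillates by more than $3$ on both $[0,z]$ and $[z+1,L]$.
\end{quote}

\begin{lemma}\label{lem:inject}
On $\Omega_t$, for $1\le m\le2$, there are injections
\[
\prod_i\cA_i^-(m+2\eta)\longrightarrow\cP_t^-(m),\qquad
\cP_t^+(m)\longrightarrow\prod_i\cA_i^+(m-2\eta).
\]
The first sends $\xi$ to a point $s$ with $|f_t(s)-X(\xi)|\le\eta$.
\end{lemma}

\begin{proof}
Given $\xi$ in the first product, let $H$ be the product of the intervals $C(\xi_i,m+2\eta)$. Then $\overline H\subset(0,L)^N$. Let $s$ be the lexicographically first maximum point of $f_t$ on $\overline H$. As $\xi$ maximizes $X$ on $\overline H$, we have $|f_t(s)-X(\xi)|\le\eta$ and $X(s)\ge X(\xi)-2\eta$. Each $B_i(s_i)$ is at most $B_i(\xi_i)$, so each is at least $B_i(\xi_i)-2\eta$. Thus $s_i$ lies in the crown of $\xi_i$, and $s\in Q$.

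On $\partial H$ we have $X\le X(\xi)-m-2\eta$, and hence $f_t\le f_t(s)-m$. So $C(s,m)\subset H$ and $s\in\cP^-_t(m)$. Distinct $\xi$ give disjoint boxes $H$, so the map is injective.

Now let $s\in\cP_t^+(m)$ and $m'=m-2\eta$. Let $J_i$ be the component of $\{B_i>B_i(s_i)-m'\}$ that contains $s_i$. If we vary the $i$th coordinate of $s$ within $J_i\cap[0,L]$, then $f_t$ stays above $f_t(s)-m$. We therefore stay in $C(s,m)$, where $f_t\le f_t(s)$. It follows that $B_i\le B_i(s_i)+2\eta$ on $J_i\cap[0,L]$. The oscillation condition in $\Omega_t$ then forces $J_i\subset(0,L)$.

Let $\xi_i$ be the maximum point of $B_i$ on $J_i$. It is an $m'$-peak, and the interval $\overline{J_i}$ shows that its crown contains $s_i$. So $\xi_i\in\cA_i^+(m')$. If we move from $s$ to $\xi$ one coordinate at a time, then $X$ stays above $X(s)-m'$. Hence $\xi\in C(s,m)$, and the map $s\mapsto\xi$ is injective by Lemma \ref{lem:disjoint}.
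\end{proof}

\begin{proposition}\label{prop:mean}
Uniformly for $t\in V$ and $1\le m\le2$,
\[
\E\#\cP_t^\pm(m)=\frac{\vt^{N-1}}{(2m^2)^N}+O(\eta).
\]
\end{proposition}

\begin{proof}
On $\Omega_t$ we have
\[
\prod_i\#\cA_i^-(m+2\eta)\le\#\cP_t^-(m)\le\#\cP_t^+(m)\le\prod_i\#\cA_i^+(m-2\eta).
\]
The first three quantities have bounded second moments by \eqref{eq:kolm} and \eqref{eq:crude}, so we may ignore the complement of $\Omega_t$. Now use the independence of the $B_i$ and Lemma \ref{lem:crown}.
\end{proof}

\section{Bubbles Away from the Axes}

In this section bubbles are taken in an arbitrary compact box $U$ with $V\subset U\subset[0,\infty)^N$, and $A\subset V$ is a box. All estimates are uniform in $U$ and $A$.

\begin{proposition}\label{prop:V}
For $0<h\le1$ we have $\|\cE(h;A)\|_p\ll h^{2-2N-(N+2)\epsilon}$.
\end{proposition}

We first count the bubbles with height in $(h,2h]$. Put
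\[
\cM(x,h;A)=\cN(x,h;A)-\cN(x,2h;A).
\]
The local versions of this count are
\[
F_t^\pm(y)=\#\{s:\ 1<f_t(s)-y\le2,\ \ s\in\cP_t^\pm(f_t(s)-y)\}.
\]
Each $F_t^\pm$ is a sum of at most $n_t$ indicator functions of intervals. These intervals have length at most $1$ and lie in $\{|y|\le\sup|f_t|+2\}$. Moreover
\begin{equation}\label{eq:intF}
\int F_t^\pm(y)\,dy=\int_1^2\#\cP_t^\pm(m)\,dm .
\end{equation}
Define
\begin{gather*}
D=\{t:t+[0,\rho]^N\subset A\},\qquad A'=\{\tau\in A:\tau+[-\rho,\rho]^N\not\subset A\},\\
S^\pm(x)=h^{-2N}\int_DF_t^\pm\Big(\frac{x-W(t)}h\Big)\,dt .
\end{gather*}

\begin{lemma}\label{lem:sandwich}
For every $x$,
\[
S^-(x)\le\cM(x,h;A)\le S^+(x)+\cM(x,h;A').
\]
The number of $h$-peaks of $W$ in $A'$, which bounds the last term, has $L^p$ norm $O(L^{N+1}h^{2-2N})$.
\end{lemma}

\begin{proof}
A given point $\tau$ lies in $t+h^2Q$ for a set of $t$ of measure $h^{2N}$.

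Suppose that $t\in D$ and that $s$ is counted by $F_t^-((x-W(t))/h)$. Then the bubble of $\tau=t+h^2s$ at level $x$ in the window $t+[0,\rho]^N$ avoids the boundary of the window. So it is also a bubble in $U$. Its top is $\tau\in A$ and its height lies in $(h,2h]$. This proves the first inequality.

Conversely, the top $\tau$ of a bubble in $U$ remains the top of its bubble in any window in $U$ that contains it. If $\tau\in A\setminus A'$, then every $t$ with $\tau\in t+h^2Q$ belongs to $D$. This proves the second inequality.

Finally, $A'$ is covered by $O(\rho(L/h^2)^N)$ cubes in $V$ of side $h^2/L$. By \eqref{eq:kolm}, the oscillation of $W$ on each has $L^p$ norm $O(hL^{-1/2})$ for every $p$. With overwhelming probability all these oscillations are less than $h$, and then each cube contains at most one $h$-peak.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Let $h\le h_0$. For $t\in D$, lengthen each nonempty interval in $F_t^+$ by $h$ at both ends. Shorten each interval in $F_t^-$ in the same way, discarding those of length less than $2h$. Convolve the resulting functions with the uniform probability density on $[-h,h]$, and call the results $\Phi_t^\pm$. Then
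\[
\Phi_t^-\le F_t^-,\qquad F_t^+\le\Phi_t^+,\qquad \int|\Phi_t^\pm-F_t^\pm|\,dy\le2hn_t .
\]
For $t\notin D$ put $\Phi^\pm_t=0$. By construction,
\begin{align*}
|\widehat\Phi^\pm_t(v)|&\ll n_t\min(1,|v|^{-1},h^{-1}v^{-2}),\\
|\widehat\Phi^\pm_t(v)-\widehat\Phi^\pm_t(0)|&\ll n_t(1+\sup|f_t|)\,|v| .
\end{align*}
For $t\in D$, Proposition \ref{prop:mean} and \eqref{eq:intF} give
\[
\E\widehat\Phi_t^\pm(0)=\kappa\vt^{N-1}+O(\eta),\qquad
\kappa=\int_1^2\frac{dm}{(2m^2)^N}=c_N(1-2^{1-2N}).
\]
The set $A\setminus D$ has measure at most $N\rho$. In view of \eqref{eq:nt}, Theorem \ref{thm:equi} applies with $g(t)=\kappa\vt^{N-1}1_A(t)$ and $K\ll L^2$. Combined with Lemma \ref{lem:sandwich}, it yields
\begin{equation}\label{eq:dyadic}
\Big\|\sup_x\big|\cM(x,h;A)-\kappa h^{1-2N}\Lambda(x;A)\big|\Big\|_p\ll h^{2-2N-(N+2)\epsilon}.
\end{equation}
For $h_0<h\le1$ this bound follows directly from \eqref{eq:crude} and \eqref{eq:supL}. The same two estimates show that $\|\cE(h';A)\|_p\ll1$ for $h'\ge1$.

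Now sum \eqref{eq:dyadic} over the heights $h,2h,4h,\dots$ that do not exceed $1$. The counts and the main terms telescope, and the errors form a geometric series.
\end{proof}

\section{Bubbles in the Unit Cube}

We return to $U=[0,1]^N$ and a box $A\subset U$. For $k\in\Z_{\ge1}^N$ put
\[
V_k=\prod_i(2^{-k_i},2^{1-k_i}],\qquad |k|=\sum_ik_i,\qquad h_k=2^{|k|/2}h .
\]
The field $W_k(t)=2^{|k|/2}W(2^{-k_1}t_1,\dots,2^{-k_N}t_N)$ is again a Brownian sheet. In the new coordinates $U$ becomes a box containing $V$, and $A\cap V_k$ becomes a box $A_k\subset V$. Marking the quantities attached to $W_k$ with a subscript, we have
\begin{equation}\label{eq:scale}
\begin{aligned}
\cN(x,h;A\cap V_k)&=\cN_k(2^{|k|/2}x,h_k;A_k),\\
h^{1-2N}\Lambda(x;A\cap V_k)&=h_k^{1-2N}\Lambda_k(2^{|k|/2}x;A_k).
\end{aligned}
\end{equation}
By \eqref{eq:supL}, the series $\Lambda(x;A)=\sum_k\Lambda(x;A\cap V_k)$ converges uniformly in $x$, almost surely and in $L^p$.

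Let $U_h$ be the complement in $U$ of the union of the $V_k$ with $h_k\le1$.

\begin{lemma}\label{lem:axes}
For $0<h\le1$, the number of $h$-peaks of $W$ in $U_h$ has $L^p$ norm $O(\log^N(2/h))$.
\end{lemma}

\begin{proof}
There are $O(\log^N(2/h))$ indices $k$ with $1<h_k\le1/h$. Each contributes $O(1)$, by \eqref{eq:crude} applied to $W_k$.

The rest of $U_h$ lies in the connected set $E=\{t\in U:\vt\le2^Nh^4\}$. Rounding a point of $E$ down to the grid $h^8\Z^N$ keeps it in $E$ and changes $W$ by $O([W]_Uh^2)$. At each grid point of $E$ the variance of $W$ is $O(h^4)$. So with overwhelming probability $\sup_E|W|<h/2$. In that case $E$ contains at most one $h$-peak, by Lemma \ref{lem:disjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
By \eqref{eq:scale}, Proposition \ref{prop:V}, Lemma \ref{lem:axes} and \eqref{eq:supL},
\[
\|\cE(h;A)\|_p\ll\sum_{h_k\le1}h_k^{2-2N-(N+2)\epsilon}+\log^N(2/h)+\sum_{h_k>1}h_k^{1-2N}.
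\]
The first sum is $O(h^{2-2N-(N+2)\epsilon})$ and the last is $O(\log^{N-1}(2/h))$. As $\epsilon$ is arbitrarily small, this proves (1).

Apply (1) with $\epsilon/2$ and with $p>2/\epsilon$. Markov's inequality and the Borel--Cantelli lemma then give (2) along the sequence $h=1/n$. Since $\cN$ is monotone in $h$, for $1/(n+1)\le h\le1/n$ we have
\[
\cE(h;A)\le\cE(\tfrac1n;A)+\cE(\tfrac1{n+1};A)+O(n^{2N-2})\sup_x\Lambda(x;A).
\]
This proves (2).
\end{proof}

\section{Size of the Error Term}

The measure $\Lambda(x;A)\,dx$ has first moment zero on average. We prove part (3) by showing that the measure $\cM(x,h;A)\,dx$ does not. Put
\[
\kappa'=(N-1)\int_1^2\frac{m\,dm}{(2m^2)^N}=\frac{1-2^{2-2N}}{2^{N+1}}>0 .
\]

\begin{proposition}\label{prop:drift}
In the setting of Section 5, for $0<h\le1$,
\[
\E\int x\,\cM(x,h;A)\,dx=\kappa'h^{2-2N}\int_A\vt^{N-1}dt+O(h^{2-2N+1/4}).
\]
\end{proposition}

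The proof needs two lemmas. The first narrows the gap between the two sides of Lemma \ref{lem:sandwich}.

\begin{lemma}\label{lem:wall}
Let $\delta=\eta^{4/3}$ and $t\in V$. With overwhelming probability, $\cP_t^+(m+\delta)\subset\cP_t^-(m)$ for all $m\in[1,2]$.
\end{lemma}

\begin{proof}
Call an integer $j$ \emph{steep} for $B_i$ if $B_i\ge B_i(j)+8$ on $[j+\frac12,j+1]$. For different $j$ these events are independent, and their probability is bounded below. So with overwhelming probability $\Omega_t$ holds and each $B_i$ has a steep $j$ with $[j,j+1]\subset[0,z]$ and another with $[j,j+1]\subset[z+1,L]$.

For such a $j$, let $q$ be the first minimum point of $B_i(\tau)-8\tau$ on $[j,j+1]$. Then $q\le j+\frac12$. Hence, for every $s'\in[0,L]^N$ with $s'_i=q$,
\[
f_t(s'+we_i)-f_t(s')\ge8w-\eta w^{1/4}\ge-\delta\qquad(0\le w\le\tfrac12).
\]
At $w=\frac12$ the left side exceeds $2$.

Suppose that $s\in Q$ and that $C(s,m)$ meets the boundary of $[0,L]^N$. Being connected, it contains a point $s'$ of the above kind. Then $C(s,m+\delta)$ contains $s'+\frac12e_i$, where $f_t>f_t(s)-m+2\ge f_t(s)$. So $s$ is not an $(m+\delta)$-peak.
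\end{proof}

\begin{lemma}\label{lem:value}
In the setting of Section 4.1, for $1\le m\le2$,
\[
\E\sum_{\xi\in\cA(m)}B(\xi)=m\,\E\#\cA(m)+O(\eta).
\]
\end{lemma}

\begin{proof}
List the points of $\cA(m)$ as $\xi_1>\xi_2>\cdots$. Let $\alpha_k$ be the left endpoint of $C(\xi_k,m)$. If this is negative, or if $\xi_k$ does not exist, put $\alpha_k=0$ instead.

For $a>0$, we have $\alpha_k\ge a$ exactly when at least $k$ points $\xi$ of $\cA(m)$ satisfy $C(\xi,m)\subset(a,\infty)$. This event is determined by the increments of $B$ on $[a,\infty)$. So $z+1-\alpha_k$ is a bounded stopping time for $B$ run backwards from $z+1$, once the filtration is enlarged by the independent increments on $[z+1,\infty)$. Optional stopping gives $\E B(\alpha_k)=0$.

We may sum over $k$, because $\#\cA(m)\sup_{[0,L]}|B|$ is integrable. With overwhelming probability no left endpoint is negative, and then $B(\xi_k)=B(\alpha_k)+m$ for each $\xi_k$. The lemma follows.
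\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
We may assume that $h\le h_0$. By \eqref{eq:intF} and Lemma \ref{lem:wall}, with overwhelming probability
\[
\int(F_t^+-F_t^-)\,dy\le\int_1^2\big(\#\cP_t^+(m)-\#\cP_t^+(m+\delta)\big)\,dm\le\delta n_t .
\]
A given peak is counted by $\cM(x,h;A')$ for a set of $x$ of measure at most $h$. So Lemma \ref{lem:sandwich} and our choice of $\epsilon$ give
\[
\Big\|\int\big(\cM(x,h;A)-S^-(x)\big)dx\Big\|_2\ll\delta h^{1-2N}+L^{N+1}h^{3-2N}\ll h^{2-2N+1/4}.
\]
The integrand is nonnegative, and it vanishes for $|x|>\sup_V|W|+2$. By Cauchy--Schwarz we may therefore replace $\cM$ by $S^-$ in the proposition.

Substitute $x=W(t)+hy$. Since $W(t)$ is centered and independent of $F_t^-$,
\begin{equation}\label{eq:first}
\E\int xS^-(x)\,dx=h^{2-2N}\int_D\int_1^2\E\sum_{s\in\cP_t^-(m)}(f_t(s)-m)\,dm\,dt .
\end{equation}
The set $\prod_i\cA_i^-(m+2\eta)$ is contained in $\prod_i\cA_i(m)$, and on $\Omega_t$ it injects into $\cP_t^-(m)$ by Lemma \ref{lem:inject}. In both cases the expected number of points left over is $O(\eta)$, by Lemma \ref{lem:crown} and Proposition \ref{prop:mean}. With overwhelming probability $|f_t|$ and $|X|$ are at most $L$ on $[0,L]^N$. Hence
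\[
\E\sum_{s\in\cP_t^-(m)}f_t(s)=\E\sum_{\xi\in\prod_i\cA_i(m)}X(\xi)+O(L\eta)
=Nm\frac{\vt^{N-1}}{(2m^2)^N}+O(L\eta).
\]
The last step uses Lemma \ref{lem:value}, \eqref{eq:NP} and the independence of the $B_i$. Insert this and Proposition \ref{prop:mean} into \eqref{eq:first}. As $A\setminus D$ has measure $O(\rho)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Let $A\subset[0,1]^N$. By \eqref{eq:scale} and Proposition \ref{prop:drift}, for $h_k\le1$ we have
\[
\E\int x\,\cM(x,h;A\cap V_k)\,dx=\kappa'h^{2-2N}\int_{A\cap V_k}\vt^{N-1}dt+O\big(2^{-|k|}h_k^{2-2N+1/4}\big).
\]
Each $h$-peak in $U_h$ contributes at most $h(\sup_U|W|+2)$ in absolute value to $\int x\,\cM\,dx$. Summing over $k$ and using Lemma \ref{lem:axes}, we obtain
\[
\E\int x\,\cM(x,h;A)\,dx\sim\kappa'h^{2-2N}\int_A\vt^{N-1}dt .
\]
On the other hand, $\E\int x\Lambda(x;A)\,dx=\int_A\vt^{N-1}\E W(t)\,dt=0$.

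The function $\cM(x,h;A)-\kappa h^{1-2N}\Lambda(x;A)$ is bounded in absolute value by $\cE(h;A)+\cE(2h;A)$, and it vanishes for $|x|>\sup_U|W|+2$. By Cauchy--Schwarz,
\[
\|\cE(h;A)\|_2+\|\cE(2h;A)\|_2\gg h^{2-2N}\int_A\vt^{N-1}dt
\]
for all sufficiently small $h$. This proves (3).
\end{proof}

\section{Applications to Moments, Heights and Large Cubes}

We omit $A$ from the notation when $A=[0,1]^N$.

\subsection{Convergence of Moments}

By Theorem \ref{thm:main}(1), all joint moments of the variables $h^{2N-1}\cN(x,h)$ converge to those of $c_N\Lambda(x)$. As $W(t)$ has variance $\vt$,
\[
\E\Lambda(0)=\frac1{\sqrt{2\pi}}\int_{[0,1]^N}\vt^{N-3/2}dt=\frac1{\sqrt{2\pi}}\Big(\frac2{2N-1}\Big)^N .
\]
Therefore
\[
\E\,\cN(0,h)=\frac{h^{1-2N}}{\sqrt{2\pi}\,(2N-1)^{N+1}}+O(h^{2-2N-\epsilon}).
\]
For $N=2$ the main term is $h^{-3}/(27\sqrt{2\pi})$.

\subsection{Positions and Heights}

Apply Theorem \ref{thm:main}(2) to the countably many boxes $A$ with rational corners. Almost surely, for all such $A$, all $m\ge1$ and all levels $x$ with $\Lambda(x)>0$,
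\[
\lim_{h\to0}\frac{\cN(x,mh;A)}{\cN(x,h)}=m^{1-2N}\,\frac{\Lambda(x;A)}{\Lambda(x)} .
\]
So the top and the rescaled height of a bubble, chosen uniformly among those of height greater than $h$, are asymptotically independent. The top is distributed according to the weighted local time, and the height has a Pareto law of index $2N-1$.

\subsection{Large Cubes}

Fix $x$ and $h$, and let $\cN^T(x,h)$ be the number of bubbles in $[0,T]^N$ at level $x$ with height greater than $h$. By scaling, it has the law of $\cN(T^{-N/2}x,T^{-N/2}h)$. The uniformity in the level in Theorem \ref{thm:main}(1) and the continuity of $\Lambda$ give
\[
T^{-N(2N-1)/2}\,\cN^T(x,h)\longrightarrow c_Nh^{1-2N}\Lambda(0)\qquad(T\to\infty)
\]
in distribution, with convergence of all moments. For $N=2$ the normalization is $T^3$, the order of growth found in \cite{Kh}.

\end{document}
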